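# All logarithmic terms in the expansion of integrals over vanishing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract:** For a convenient Newton non-degenerate singularity we compute the complete expansion of the integrals of an arbitrary holomorphic form over a basis of vanishing cycles. The terms with the $k$-th power of the logarithm are governed by a sum of residues over the faces of codimension $k$ in the Newton boundary, weighted by the volumes of the dual polytopes. This determines the leading term of every form and gives a necessary and sufficient condition for equality in Vasil'ev's estimate. The sufficient condition of A. Hennings follows as a special case.

## 0 Setting and the question

Throughout, $f=\sum c_px^p\in\mathbb C\{x_1,\dots,x_n\}$, $n\ge2$, vanishes at the origin and has an isolated critical point there.

### 0.1 Integrals over vanishing cycles

Let $X_t$ be the Milnor fibres, $\mu$ the Milnor number, and $E$ the space of multivalued flat sections of the bundle with fibres $H^{n-1}(X_t,\mathbb C)$. The elements of $E^*$ are the flat families $\gamma(t)$ of vanishing cycles with complex coefficients. Write the unipotent part of the monodromy on $E$ as $\exp(-2\pi iN)$. A germ $\varphi\in\Omega_0^n$ of a holomorphic $n$-form determines vectors $A_{\alpha,k}=N^kA_{\alpha,0}\in E$ such that ([Mal], [AGV])

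$$\int_{\gamma(t)}\frac{\varphi}{df}=\sum_{\alpha>-1}\sum_{k=0}^{n-1}\langle\gamma,A_{\alpha,k}\rangle\,t^\alpha\frac{(\ln t)^k}{k!}.\tag{0-1}$$

We order the pairs $(\alpha,k)$ by increasing $\alpha$ and, for equal $\alpha$, by decreasing $k$. The smallest pair with $A_{\alpha,k}\ne0$ is denoted by $(\alpha,k)(\varphi)$; we put $\alpha(\varphi)=\infty$ if there is none. The question is how to compute it.

### 0.2 The Newton polyhedron and earlier results

As in [He 2], we assume that $f$ is convenient and non-degenerate in the sense of [Kou], with Newton polyhedron $\Delta$. A *face* is a non-empty compact face of $\Delta$. It is a *facet* if it has dimension $n-1$, and *inner* if it lies in no coordinate hyperplane. For a series $h$ and a set $B$, $h_B$ is the sum of the terms of $h$ with exponent in $B$. We write $\mathbb N_+$ for the positive integers.

Let $\nu$ be the function on $\mathbb R_+^n$ which is homogeneous of degree one and equals $1$ on all faces, and let $v(h)$ be its minimum on the support of $h$. We write

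$$\varphi=h\,\frac{dx}{x},\qquad \frac{dx}x=\frac{dx_1\wedge\dots\wedge dx_n}{x_1\cdots x_n},\qquad h\in x_1\cdots x_n\mathbb C\{x\}.$$

Put $v(\varphi)=v(h)$, and let $n-1-l(\varphi)$ be the least dimension of a face $\delta$ with $h_{v(h)\delta}\ne0$. Vasil'ev [Vas] proved

$$(\alpha,k)(\varphi)\ge(v(\varphi)-1,\ l(\varphi)).\tag{0-2}$$

For a face $\delta$ with cone $\sigma=\mathbb R_+\delta$, let $(\Omega^j_\sigma)_b$ be the space of $j$-forms whose coefficients with respect to the $dx_i/x_i$ have support in $b\delta$. Hennings [He 2, Th. 3.9] shows that (0-2) is an equality if $\varphi$ has support in the relative interior of $a\delta$ for one inner face $\delta$, and

$$\varphi\notin df_\delta\wedge d(\Omega_\sigma^{n-2})_{a-1}.\tag{0-3}$$

The case where $a\in\mathbb Z$ and $\delta$ is a vertex is excluded there. A related statement about the Jacobian ideal is in [He 1].

By M. Saito [SaM] and Varchenko–Khovanskii [VK], the Newton filtration computes the spectrum and governs the exponents $\alpha$. The Jordan form of the monodromy and the spectral pairs are also known in terms of $\Delta$ ([MT], [Sta], [JKSY]). Those formulas count Jordan blocks, but do not give $k(\varphi)$ for a given form. For real oscillating integrals, Denef, Nicaise and Sargos [DNS] express the coefficient of the expected leading term by an integral attached to one face.

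### 0.3 Three data attached to a face

For a face $\delta$ let $\sigma_\delta=\mathbb R_+\delta$, let $V_\delta\subseteq\mathbb C^n$ be its linear span, and $L_\delta=V_\delta\cap\mathbb Z^n$. Let $\nu_\delta$ be the linear form on $V_\delta$ with value $1$ on $\delta$. On $\mathbb R^n_+$, $\nu$ is the minimum of the $\nu_F$ over all facets $F$.

*(a) A volume.* For an inner face $\delta$ of dimension $n-1-k$, the dual polytope $\delta^*=\operatorname{conv}\{\nu_F\mid F\supseteq\delta\}$ has dimension $k$. Let $w(\delta)$ be $k!$ times its volume with respect to the lattice of integral linear forms vanishing on $\delta$. For a facet, $w(F)=1$.

*(b) A sequence of polynomials.* For an inner face $\delta$, $h\in\mathbb C\{x\}$ and $a\in\mathbb Q$ put

$$h^{\delta,a}:=\sum_{j\ge0}\frac1{j!}\big(h\,(f_\delta-f)^j\big)_{\{q\in L_\delta\,\mid\,\nu_\delta(q)=a+j\}}.\tag{0-4}$$

This is a finite sum. It is zero for $a<v(h)$ and equals $h_{a\delta}$ for $a=v(h)$ (Lemma 3.1).

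*(c) A residue pairing.* Let $r=\dim\delta+1$. A basis of $L_\delta$ gives coordinates $s_1,\dots,s_r$ on $V_\delta$ and $y_1,\dots,y_r$ on the torus $T_\delta=\operatorname{Spec}\mathbb C[L_\delta]$. With a formal variable $z$ put

$$\theta_i=y_i\frac{\partial}{\partial y_i},\qquad G_i=\theta_if_\delta-s_i,\qquad P_i=G_i-z\theta_i,\qquad P_i^{-1}=\sum_{j\ge0}z^j(G_i^{-1}\theta_i)^jG_i^{-1}.$$

For $h,h'\in\mathbb C[L_\delta]$ and general $s\in V_\delta$ define

$$K_\delta(h,h';s,z):=\operatorname{Res}\Big[h'\cdot P_1^{-1}\cdots P_r^{-1}(h)\,\frac{dy}y\Big],\tag{0-5}$$

where Res is the sum of the Grothendieck residues at the common zeros of $G_1,\dots,G_r$. If $h'$ has support in $\sigma_\delta$, this is a rational function of $(s,z)$, computable from finitely many residues (Lemma 1.3). We let $\rho_\delta(h,h';s)$ be the constant term of the Laurent expansion of $K_\delta(h,h';\varepsilon s,1)$ at $\varepsilon=0$.

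### 0.4 Results of this article

Call a $k$-dimensional affine subspace $\Lambda\subseteq\mathbb C^n$, $k<n$, *admissible* if it meets each $V_\delta$ of dimension $n-k$ in a single point $s_\delta$, and avoids $0$ and all $V_\tau$ of smaller dimension. A general $\Lambda$ is admissible. For $\varphi=h\,dx/x$ and $m\in\mathbb N_+^n$ put

$$C_{a,k}(\varphi,m):=(-1)^k\sum_{\substack{\dim\delta=n-1-k\\ m\in\sigma_\delta}}w(\delta)\,\rho_\delta(h^{\delta,a},x^m;s_\delta).\tag{0-6}$$

Our main result, Th. 3.4, says that these numbers do not depend on $\Lambda$, and that there are cycles $\gamma_m$ with

$$\int_{\gamma_m(t)}\frac\varphi{df}=\sum_{a>0}\sum_{k=0}^{n-1}C_{a,k}(\varphi,m)\,\frac1{k!}\frac{\partial^k}{\partial a^k}\frac{t^{a-1}}{\Gamma(a)}\qquad\text{for all }\varphi\in\Omega^n_0.\tag{0-7}$$

The finitely many $\gamma_m$ with $\nu(m)<n$ span $E^*$. *Hence $A_{a-1,k}\neq0$ if and only if $C_{a,k}(\varphi,m)\ne0$ for one of these $m$.* This gives $(\alpha,k)(\varphi)$ without any hypothesis on $\varphi$, also when (0-2) is strict.

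In section 4 we deduce a necessary and sufficient condition for equality in (0-2). Hennings' condition (0-3) is exactly the part of it which uses $m$ in the interior of $\sigma_\delta$, and an example shows that it is not necessary. We also settle the case excluded in [He 2].

Several ingredients come from elsewhere. Formula (0-5) is K. Saito's higher residue pairing [SaK], applied to $f_\delta-\sum s_i\ln y_i$; for related pairings of hypergeometric systems see [MH], [BoH]. Definition (0-4) and the parameter $s$ follow the idea of expansion by regions (cf. [SSS]) and of the $\Gamma$-series of [GKZ]. Section 2 adapts localization and Minkowski weights from toric intersection theory ([Br], [FS]).

## 1 Residues on one face

We fix a face $\delta$. Let $R=R_\delta$ be the span of the monomials with exponent in $\sigma_\delta$, graded by $\nu$. Let $I=I_\delta$ be the ideal spanned by those with exponent in the relative interior.

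The variety $Y=\operatorname{Spec}R$ is the union of the tori $T_\tau$, where $\tau$ is a face of $\delta$ or empty. We put $\dim\emptyset=-1$, $\sigma_\emptyset=V_\emptyset=0$ and $K_\emptyset(h,h')=hh'$. We write $\tau\prec\delta$ if $\tau$ has codimension one in $\delta$. In that case $u_{\delta\tau}:L_\delta\to\mathbb Z$ is the surjective linear form which vanishes on $\tau$ and is non-negative on $\delta$.

For $u\in V_\delta^*$ let $\theta_ux^q=u(q)x^q$ and

$$D_u=\theta_uf_\delta-z\theta_u,\qquad D'_u=\theta_uf_\delta+z\theta_u.$$

The $D_u$ commute. We abbreviate $D_{s_i}$ by $D_i$, so that $P_i=D_i-s_i$. The functions $g_i=\theta_if_\delta$ are the components of

$$g:Y\to V_\delta,\qquad g=\sum_{p\in\delta}c_px^p\,p.$$

Non-degeneracy says that $g$ vanishes only at the origin. As $g$ is homogeneous, it is finite. Moreover $g(T_\tau)\subseteq V_\tau$. So (0-5) is defined for $s$ outside the hyperplanes $V_\tau$, $\tau\prec\delta$.

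We use the standard properties of residues ([GH, ch. 5.1]). They vanish on exact forms and on forms in whose denominator one $G_i$ is missing. They obey the transformation law, and their sum over a fibre of a finite map between manifolds is holomorphic in $s$. We extend $K=K_\delta$ bilinearly over $\mathbb C[z]$.

**Lemma 1.1:**

(1) $K(D_uh,h')=u(s)K(h,h')=K(h,D'_uh')$, and $K(h',h;s,z)=K(h,h';s,-z)$.

(2) Let $h,h'$ be $\nu_\delta$-homogeneous of degrees $a,b$. The coefficient of $z^j$ in $K(h,h')$ is homogeneous in $s$ of degree $a+b-r-j$. It is zero if $a+b\notin\mathbb Z$.

(3) $K$ does not depend on the basis of $L_\delta$.

Proof: (1): Since the $P_j$ commute, $G_i$ does not occur in the denominators of $P_1^{-1}\cdots P_r^{-1}P_ih$. Hence $K(P_ih,h')=0$. Residues of exact forms vanish, so the transpose of $P_i$ is $G_i+z\theta_i$. This gives the symmetry and the remaining equality.

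(2): Choose $e\in\mathbb N_+$ with $e\nu_\delta(L_\delta)\subseteq\mathbb Z$. Substitute $x^q\mapsto\lambda^{e\nu_\delta(q)}x^q$ and $(s,z)\mapsto\lambda^e(s,z)$, $\lambda\in\mathbb C^*$. For the last assertion take a primitive $e$-th root of unity $\lambda$.

(3): We may assume that $s$ is a regular value of $g$. The contribution $K_\xi$ of a point $\xi\in g^{-1}(s)$ is defined on $\mathcal O_\xi[[z]]$ and satisfies (1). The $G_i$ generate the maximal ideal of $\mathcal O_\xi$. So every germ is congruent to an element of $\mathbb C[[z]]$ modulo the images of the operators $D_u-u(s)$, and likewise for $D_u'-u(s)$. These congruences do not involve the basis. Hence $K_\xi(h,h')=\lambda_{h,h'}(z)\,\kappa(z)$, where $\kappa=K_\xi(1,1)$ and $\lambda_{h,h'}$ is independent of the basis.

Let $W$ be a germ with $\theta_uW=\theta_uf_\delta-u(s)$ for all $u$, and $\nabla=z^2\partial_z+W$. From $[\nabla,P_i]=zP_i$ we get

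$$P_1^{-1}\cdots P_r^{-1}\nabla=(\nabla+rz)P_1^{-1}\cdots P_r^{-1}.$$

Applying this to $1$ and taking residues gives

$$z^2\kappa'+rz\kappa=K_\xi(W,1)-K_\xi(1,W)=(\lambda_{W,1}-\lambda_{1,W})\,\kappa.$$

Thus $\kappa/\kappa(0)$ is independent of the basis, even among all bases of $V_\delta$. Finally $\kappa(0)=1/\det(\theta_i\theta_jf_\delta)(\xi)$ is the same for all bases of $L_\delta$.

**Lemma 1.2:** Let $h,h'\in R$.

(1) If $h$ or $h'$ lies in $I$, then $K_\delta(h,h')$ is a polynomial in $(s,z)$.

(2) For $\tau\prec\delta$, the product $u_{\delta\tau}(s)K_\delta(h,h')$ is regular at the general point of $V_\tau$ and restricts to $K_\tau(h_{\sigma_\tau},h'_{\sigma_\tau})$.

Proof: (1): Outside a subset of codimension two in $V_\delta$, the fibres of $g$ lie in the manifold $T_\delta\cup\bigcup_{\tau\prec\delta}T_\tau$. The forms in $I\,dy/y$ are holomorphic on this manifold. So each coefficient of $K$ extends holomorphically outside codimension two, hence to all of $V_\delta$. Now apply Lemma 1.1 (2).

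(2): Choose the basis such that $s_1=u_{\delta\tau}$. Then $T_\delta\cup T_\tau=\mathbb C\times(\mathbb C^*)^{r-1}$ with $T_\tau=\{y_1=0\}$, and this set contains the fibres of $g$ near a general point of $V_\tau$. As $D_1h$ is divisible by $y_1$, the function $s_1K(h,h')=K(D_1h,h')$ is holomorphic there.

For $s_1=0$ we have $D_1=P_1$. The value is therefore the sum of the residues, with respect to $G_1,\dots,G_r$, of

$$h'\cdot P_2^{-1}\cdots P_r^{-1}(h)\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}.$$

Now $y_1$ divides $G_1$, so by the transformation law we may take the residues with respect to $y_1,G_2,\dots,G_r$ instead. Points with $y_1\ne0$ contribute nothing. The others give $K_\tau(h_{\sigma_\tau},h'_{\sigma_\tau})$, because $\theta_2,\dots,\theta_r$ commute with restriction to $T_\tau$.

For $h\in\mathbb C[L_\delta]$ and $\tau\prec\delta$ put $\pi_\tau h:=(h\,e^{f_\tau-f_\delta})_{V_\tau}$. This is a Laurent polynomial, since $u_{\delta\tau}\geq1$ on the support of $f_\delta-f_\tau$. For $h\in R$ it equals $h_{\sigma_\tau}$.

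**Lemma 1.3:** Let $h\in\mathbb C[L_\delta]$ and $h'\in R$. Then $K_\delta(h,h')$ is rational in $(s,z)$. For $z=1$, its product with $\prod_{\tau\prec\delta}u_{\delta\tau}(s)$ is regular at $s=0$, and

$$\big(u_{\delta\tau}K_\delta(h,h')\big)\big|_{V_\tau}=K_\tau(\pi_\tau h,h'_{\sigma_\tau}).\tag{1-1}$$

Proof: Let $u=u_{\delta\tau}$. If $u\ge j$ on the support of $h$, then $u\ge j+1$ on the support of $(D_u+jz)h$. Lower bounds for the other $u_{\delta\tau'}$ are preserved. For large $j_0$ put

$$b(s,z)=\prod_{\tau\prec\delta}\prod_{j=1}^{j_0}(u_{\delta\tau}(s)-jz),$$

and let $b(D,z)$ arise by substituting $D_u$ for $u(s)$. Then $b(D,z)h\in R[z]$, and $\prod_\tau D_{u_{\delta\tau}}$ maps $R[z]$ into $I[z]$. By Lemmas 1.1 and 1.2, $b\prod_\tau u_{\delta\tau}\cdot K(h,h')$ is a polynomial. Moreover $b(0,1)\ne0$.

For $z=1$ we have $D_u=-e^{f_\delta}\theta_ue^{-f_\delta}$. So $\pi_\tau$ carries $D_u$ into the operator $D_{u|V_\tau}$ of the face $\tau$. Formula (1-1) follows by applying Lemma 1.2 (2) to $b(D,1)h$ and dividing by $b(s,1)|_{V_\tau}$.

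From now on $z=1$ unless $z$ is mentioned. In the situation of Lemma 1.2 (1), $\rho_\delta(h,h';s)$ is the constant

$$(h,h')_\delta:=K_\delta(h,h';0,1).$$

The next lemma is a deformation of the duality for toric residues (cf. [Cox]).

**Lemma 1.4:** Let $(J,J')$ be $(I,R)$ or $(R,I)$, and let $h\in J$ be homogeneous of degree $a$. Then $(h,J')_\delta=0$ if and only if $h=\sum_{i=1}^rD_ih_i$ with $h_i\in J$. In this case the $h_i$ can be chosen with terms of degrees $a-1,a-2,\dots$ only.

Proof: The ring $R$ is Cohen–Macaulay with graded canonical module $I$ ([BH, 6.3.5]), and $g_1,\dots,g_r$ are parameters of degree one. Denote reduction modulo the $g_i$ by a bar. Then $\dim\bar I_r=1$, and the products $\bar I_b\times\bar R_{r-b}\to\bar I_r$ are perfect pairings.

Let $\psi\in J$ and $\psi'\in J'$ be homogeneous. By Lemma 1.1 (2), $(\psi,\psi')_\delta=0$ if the sum of the degrees is less than $r$. If the sum is $r$, only the coefficient of $z^0$ contributes, and the result is a linear form in $\psi\psi'\in I_r$. This form vanishes on $g_iI_{r-1}$ by Lemma 1.1. The Hessian $\det(\theta_ig_j)$ lies in $I_r$ by the Cauchy–Binet formula, and there the form has the value $\deg g\neq0$. So it induces an isomorphism $\bar I_r\cong\mathbb C$.

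Choose homogeneous lifts $\psi_j$, $\psi_j'$ of dual bases of $\bar J$, $\bar J'$, ordered by degree. The matrix $((\psi_i,\psi'_j)_\delta)$ is unitriangular. By induction on the degree we can write $h=\sum\lambda_j\psi_j+\sum D_ih_i$ with $h_i$ of the stated degrees. The second sum is orthogonal to $J'$ by Lemma 1.1 (1). So $h$ is orthogonal to $J'$ exactly if all $\lambda_j$ vanish.

For simplices the pairing has a closed form.

**Lemma 1.5:** Suppose that $f_\delta=\sum_{i=1}^rc_{p_i}x^{p_i}$ has exactly $r$ terms, and let $\iota$ be the index of $\sum\mathbb Zp_i$ in $L_\delta$. Let $q_i,m_i,s_i$ be the coordinates of $q\in L_\delta$, $m\in L_\delta\cap\sigma_\delta$ and $s$ in the basis $p_1,\dots,p_r$. If all $q_i+m_i$ are integers, then

$$K_\delta(x^q,x^m;s,1)=\frac1\iota\prod_{i=1}^rc_{p_i}^{-q_i-m_i}\frac{\Gamma(s_i+q_i)}{\Gamma(s_i+1-m_i)}.$$

Otherwise the pairing is zero.

Proof: The zeros of the $G_i$ form one orbit of the character group of $L_\delta/\sum\mathbb Zp_i$. So their $\iota$ contributions are equal if $q+m\in\sum\mathbb Zp_i$, and cancel otherwise. By the proof of Lemma 1.1 (3), each is $\iota^{-2}$ times the residue (0-5) formed in the local coordinates $y_i=c_{p_i}x^{p_i}$. In these coordinates the variables separate.

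Let $\kappa(q,m;s)$ be the pairing of $y^q$ and $y^m$ for the function $y$ of one variable. Conjugating $P$ by $y^q$ gives $\kappa(q,m;s)=\kappa(0,q+m;s+qz)$. We have $\kappa(0,1;s)=1$ by looking at $y=\infty$, and $\kappa(0,j+1;s)=(s-jz)\kappa(0,j;s)$ by Lemma 1.1 (1). The formula follows.

## 2 Summation over the Newton boundary

### 2.1 The volumes

**Lemma 2.1:** Let $\tau$ be an inner face which is not a facet. For each $\delta\succ\tau$ choose $b_\delta\in V_\delta$ with $u_{\delta\tau}(b_\delta)=1$. Then $b:=\sum_\delta w(\delta)b_\delta$ lies in $V_\tau$, and

$$\sum_{\delta\succ\tau}w(\delta)\nu_\delta(b_\delta)-\nu_\tau(b)=-w(\tau).$$

Proof: Since $f$ is convenient, all proper faces of $\Delta$ containing $\tau$ are compact. So $\tau^*$ is a cross-section of the normal cone of $\Delta$ at $\tau$, and its faces of codimension one are the $\delta^*$, $\delta\succ\tau$.

For $u\in\tau^*$, the form $u-\nu_\delta$ on $V_\delta$ is a non-negative multiple of $u_{\delta\tau}$, with factor $u(b_\delta)-\nu_\delta(b_\delta)$. This factor is the lattice distance from $u$ to $\delta^*$, as one sees by taking $b_\delta\in L_\delta$. Cutting $\tau^*$ into pyramids with apex $u$ gives

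$$w(\tau)=u(b)-\sum_\delta w(\delta)\nu_\delta(b_\delta).$$

Thus $u(b)$ is independent of $u\in\tau^*$. This means $b\in V_\tau$, and then $u(b)=\nu_\tau(b)$.

Let $\chi=(\chi_\delta)$ be a system of linear forms on the spaces $V_\delta$, $\dim\delta\le\dim\tau+1$, compatible with restriction. With the notation of the lemma put

$$\partial_\tau\chi:=\sum_{\delta\succ\tau}w(\delta)\chi_\delta(b_\delta)-\chi_\tau(b).$$

This does not depend on the $b_\delta$, which are unique modulo $V_\tau$. We have $\partial_\tau\nu=-w(\tau)$.

### 2.2 Compatible families

A family $Q=(Q_\delta)$ of rational functions on the spaces $V_\delta$ is called *compatible* if

(i) $Q_\delta=0$ when $\delta$ is empty or not inner,

(ii) $Q_\delta\prod_{\tau\prec\delta}u_{\delta\tau}$ is regular at $0$,

(iii) $(u_{\delta\tau}Q_\delta)|_{V_\tau}=Q_\tau$ for $\tau\prec\delta$.

Then $\nu Q:=(\nu_\delta Q_\delta)$ is compatible too. Let $Q_\delta^{[j]}$ be the homogeneous component of degree $j$ in the expansion of $Q_\delta$ at $0$.

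**Lemma 2.2:** Let $Q$ be compatible, $0\le k\le n-2$, and let $\chi$ be defined for $\dim\delta\le n-1-k$. Take a general $k$-dimensional linear subspace $U\subseteq\mathbb C^n$ and general vectors $\xi,\eta$. Let $s_\delta$ and $s_\tau$ be the points cut out by $\Lambda=\xi+U$ and $\Lambda'=\eta+\mathbb C\xi+U$, respectively. Then, with sums over inner faces,

$$\sum_{\dim\delta=n-1-k}w(\delta)\,\chi_\delta(s_\delta)\,Q_\delta^{[-1]}(s_\delta)=\sum_{\dim\tau=n-2-k}\partial_\tau\chi\cdot Q_\tau^{[0]}(s_\tau).$$

Proof: The intersection $\Lambda'\cap V_\delta$ is a line $\eta_\delta+\lambda s_\delta$, $\lambda\in\mathbb C$. The form $Q_\delta^{[-1]}(\eta_\delta+\lambda s_\delta)\,d\lambda$ has the residue $-Q^{[-1]}_\delta(s_\delta)$ at infinity. Its finite poles are simple and lie among the distinct points $s_\tau$, $\tau\prec\delta$. By (iii) and the residue theorem,

$$Q_\delta^{[-1]}(s_\delta)=\sum_{\tau\prec\delta}\frac{Q_\tau^{[0]}(s_\tau)}{u_{\delta\tau}(s_\delta)}.$$

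Insert this on the left-hand side of the assertion. For inner $\tau$, the coefficient of $Q_\tau^{[0]}(s_\tau)$ is $\sum_{\delta\succ\tau}w(\delta)\chi_\delta(b_\delta)$ with $b_\delta=s_\delta/u_{\delta\tau}(s_\delta)$. For this choice $b\in V_\tau\cap(\mathbb C\xi+U)=0$. So the coefficient is $\partial_\tau\chi$.

**Proposition 2.3:** Let $Q$ be compatible and $k\ge0$. The sum $\sum_F\nu_F^kQ_F$ over all facets is regular at $0$. Its value there is zero for $k\ge n$. For $k<n$ and every admissible $\Lambda$ of dimension $k$,

$$\Big(\sum_F\nu_F^kQ_F\Big)(0)=(-1)^k\sum_{\substack{\delta\text{ inner}\\ \dim\delta=n-1-k}}w(\delta)\,Q_\delta^{[0]}(s_\delta).$$

Proof: Near $0$, the sum $\sum Q_F$ has at most simple poles, along the hyperplanes $V_\tau$ with $\dim\tau=n-2$. An inner $\tau$ lies in exactly two facets $F,F'$, and $u_{F\tau}=-u_{F'\tau}$. So the polar parts cancel in pairs by (iii). The other $\tau$ give no pole by (i). Hence $\sum Q_F$ is regular at $0$, and its value is its component of degree zero. This is the case $k=0$. Applied to $\nu^kQ$, it also gives regularity for all $k$.

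Suppose the formula holds for some $k\le n-2$. Apply it to $\nu Q$ and use Lemma 2.2 with $\chi=\nu$. This gives the formula for $k+1$ and general $\Lambda'$, and by continuity for all admissible $\Lambda'$.

For $k\ge n$ apply the case $n-1$ to $\nu^{k-n+1}Q$. For a vertex $\delta$, $Q_\delta$ is regular at $0$ because $Q_\emptyset=0$. So all terms vanish.

## 3 The coefficients of the expansion

### 3.1 Construction of the cycles

**Lemma 3.1:** Let $\delta$ be an inner face and $h\in\mathbb C\{x\}$.

(1) The sum (0-4) is finite. It is zero for $a<v(h)$ and equals $h_{a\delta}$ for $a=v(h)$.

(2) $\pi_\tau h^{\delta,a}=h^{\tau,a}$ for inner $\tau\prec\delta$.

(3) For every linear form $u$ on $\mathbb C^n$,

$$(h\,\theta_uf)^{\delta,a+1}-(\theta_uh)^{\delta,a}=D_uh^{\delta,a},\qquad (fh)^{\delta,a+1}=(a+D_{\nu_\delta})h^{\delta,a}.$$

Proof: (1): Take $u$ in the relative interior of $\delta^*$. It has positive coefficients, and $u\ge\nu$ on $\mathbb R^n_+$, with equality exactly on $\sigma_\delta$. In particular $u>1$ on the support of $f-f_\delta$. A term of (0-4) has an exponent $q+p_1+\dots+p_j$, with $q$ in the support of $h$ and $p_i$ in that of $f-f_\delta$, and

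$$a=u(q)+\sum_i(u(p_i)-1).$$

There are finitely many such terms. Moreover $a\ge v(h)$, with equality only for $j=0$ and $q\in a\delta$.

(2), (3): Put $\hat h=(h\,e^{(f_\delta-f)/z})_{V_\delta}$ and give $x^qz^j$ the weight $\nu_\delta(q)+j$. Then $h^{\delta,a}$ is the part of $\hat h$ of weight $a$, evaluated at $z=1$. The series $e^{(f_\tau-f_\delta)/z}$ has support in $V_\delta$ and weight zero, which gives (2).

The map $h\mapsto\hat h$ sends $h\,\theta_uf-z\theta_uh$ to $(\theta_uf_\delta-z\theta_u)\hat h$, and $fh$ to $(f_\delta+z^2\partial_z)\hat h$. In weight $a$ we have $z\partial_z=a-\theta_{\nu_\delta}$. This gives (3).

Fix $m\in\mathbb N_+^n$. For $h\in\mathbb C\{x\}$ put $Q^a_\delta(h)=K_\delta(h^{\delta,a},x^m)$ if $m\in\sigma_\delta$, and $Q_\delta^a(h)=0$ otherwise. By Lemmas 1.3 and 3.1 (2), this family is compatible. For $\varphi=h\,dx/x$, Prop. 2.3 gives

$$C_{a,k}(\varphi,m)=\Big(\sum_F\nu_F^k\,Q_F^a(h)\Big)(0),\tag{3-1}$$

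where we put $C_{a,k}=0$ for $k\geq n$. In particular (0-6) does not depend on $\Lambda$.

**Proposition 3.2:** There is a unique $\gamma_m\in E^*$ satisfying (0-7).

Proof: Lemmas 3.1 (3) and 1.1 (1) give

$$Q_F^{a+1}(h\,\theta_uf)-Q_F^a(\theta_uh)=u(s)\,Q_F^a(h),\qquad Q_F^{a+1}(fh)=(a+\nu_F(s))\,Q_F^a(h).$$

Multiply by $\nu_F^k$, sum over $F$ and put $s=0$. The factor $u(s)$ is the same for all $F$, so the first right-hand side disappears. Omitting $m$, we obtain for $\eta\in\Omega_0^{n-1}$ and $\varphi\in\Omega_0^n$

$$C_{a+1,k}(df\wedge\eta)=C_{a,k}(d\eta),\qquad C_{a+1,k}(f\varphi)=aC_{a,k}(\varphi)+C_{a,k+1}(\varphi).\tag{3-2}$$

Also $C_{a,k}(\varphi)=0$ for $a\le0$, since $v(\varphi)>0$.

Let $\beta_{a,k}=\frac1{k!}\partial_a^k\big(t^{a-1}/\Gamma(a)\big)$ and $\beta_{a,-1}=0$. Then

$$\partial_t\beta_{a+1,k}=\beta_{a,k},\qquad t\beta_{a,k}=a\beta_{a+1,k}+\beta_{a+1,k-1}.$$

Let $\Pi(\varphi)=\sum C_{a,k}(\varphi)\beta_{a,k}$ be the right-hand side of (0-7). We regard it as an element of $\mathcal S=\mathbb C((t^{1/e}))[\ln t]$, where $e$ is a common denominator of the $\nu_F$ and of the exponents in (0-1). By (3-2),

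$$\Pi(df\wedge d\Omega_0^{n-2})=0,\qquad\Pi(f\varphi)=t\,\Pi(\varphi),\qquad\partial_t\Pi(df\wedge\eta)=\Pi(d\eta).\tag{3-3}$$

So $\Pi$ is defined on $H''=\Omega_0^n/df\wedge d\Omega_0^{n-2}$ and is $\mathbb C[t]$-linear. It is even $\mathbb C\{t\}$-linear, because all exponents in its values exceed $-1$. The integrals (0-1) satisfy (3-3) as well.

By theorems of Brieskorn and Sebastiani (see [Mal]), $H''$ is a free $\mathbb C\{t\}$-module of rank $\mu$, and the integrals of a basis over a basis of $E^*$ have non-zero determinant. The forms $df\wedge\eta$ give a submodule of finite codimension. Let $df\wedge\eta_i$, $1\le i\le\mu$, be a basis of it. Then $[d\eta_i]=\sum_jB_{ij}(t)[df\wedge\eta_j]$ with a meromorphic matrix $B$.

The vector $y=(\Pi(df\wedge\eta_i))_i$ solves $y'=By$, and the integrals of the same forms make up a fundamental matrix $Z$ of this system. So $Z^{-1}y$ has derivative zero in the fraction field of $\mathcal S$, whose constants are $\mathbb C$. Hence $\Pi$ agrees with integration over a unique $\gamma_m\in E^*$ on the submodule, and therefore on $H''$.

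### 3.2 Linear independence

The Newton order induces a filtration on the $\mu$-dimensional space $\Omega_f=\Omega_0^n/df\wedge\Omega_0^{n-1}$. Choose $m_1,\dots,m_\mu\in\mathbb N_+^n$ such that the forms $x^{m_i}dx/x$ give a basis of the associated graded space, in the degrees $a_i=\nu(m_i)$. By [SaM], [VK], the $a_i$ are the spectral numbers of $f$. These lie in $]0,n[$ and are symmetric about $n/2$ ([Ste]). Therefore

$$\sum_ia_i=\mu n/2.\tag{3-4}$$

In this subsection $\theta_i=x_i\partial/\partial x_i$. For $q,m\in\mathbb N_+^n$ put

$$\operatorname{res}(q,m)=\operatorname{Res}_0\Big[\frac{x^{q+m}\,dx/x}{\theta_1f\cdots\theta_nf}\Big],\qquad C(q,m)=C_{\nu(q),0}\big(x^q\tfrac{dx}x,\ m\big).$$

By the transformation law, res is the Grothendieck residue pairing of $x^qdx/x$ and $x^mdx/x$ in $\Omega_f$. This pairing is perfect by local duality.

**Lemma 3.3:** If $\nu(q)+\nu(m)<n$, then $C(q,m)=0$. If $\nu(q)+\nu(m)=n$, then $C(q,m)=\operatorname{res}(q,m)$. If $\nu(q)+\nu(m)>n$, then $\operatorname{res}(q,m)=0$.

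Proof: By Lemma 3.1 (1), $C(q,m)$ is the sum of $\rho_F(x^q,x^m;s)$ over the facets with $q,m\in\sigma_F$. By Lemma 1.1 (2), each term is zero in the first case. In the second case it equals $K_F(x^q,x^m;s,0)$.

Fix a general $s$, and consider the system $\theta_if=\varepsilon s_i$ for $\varepsilon\to0^+$. For a facet $F$ substitute $x^p=\varepsilon^{\nu_F(p)}y^p$. Then $f/\varepsilon$ tends to $f_F(y)$ locally uniformly. The system $\theta_if_F=s_i$ has $n!\operatorname{vol}\operatorname{conv}(\{0\}\cup F)$ solutions in the torus, all simple. Each of them continues to a simple solution $x(\varepsilon)\to0$, and different facets give different solutions.

By [Kou, Th. A.I], the colength of $(\theta_1f,\dots,\theta_nf)$ in $\mathbb C\{x\}$ is the sum of these numbers. So we have found all solutions near $0$. By continuity of residues,

$$\operatorname{res}(q,m)=\lim_{\varepsilon\to0}\sum_{x(\varepsilon)}\frac{x^{q+m}}{\det(\theta_i\theta_jf)}=\lim_{\varepsilon\to0}\sum_F\varepsilon^{\nu_F(q+m)-n}\big(K_F(x^q,x^m;s,0)+o(1)\big).$$

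Finally $\nu_F(q+m)\ge\nu(q)+\nu(m)$, with equality exactly if $q,m\in\sigma_F$.

We can now prove the main result.

**Theorem 3.4:** Let $f$ be convenient and non-degenerate.

(1) For each $m\in\mathbb N_+^n$ there is a unique $\gamma_m\in E^*$ with the expansion (0-7). For all $\varphi=h\,dx/x\in\Omega_0^n$, all $a>0$, $0\le k\le n-1$ and every admissible $\Lambda$ of dimension $k$,

$$\big\langle\gamma_m,\ \Gamma(a+N)A_{a-1,k}\big\rangle=(-1)^k\sum_{\substack{\dim\delta=n-1-k\\ m\in\sigma_\delta}}w(\delta)\,\rho_\delta(h^{\delta,a},x^m;s_\delta).$$

(2) The cycles $\gamma_{m_1},\dots,\gamma_{m_\mu}$ form a basis of $E^*$.

(3) $A_{a-1,k}\ne0$ if and only if $C_{a,k}(\varphi,m)\ne0$ for some $m\in\mathbb N_+^n$, and it suffices to consider $\nu(m)<n$. In particular, for every $\varphi\in\Omega_0^n$,

$$(\alpha,k)(\varphi)=\min\{(a-1,k)\mid C_{a,k}(\varphi,m)\ne0\text{ for some }m\in\mathbb N_+^n\text{ with }\nu(m)<n\}.$$

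Proof: (1): The part of (0-1) with exponent $a-1$ is $\langle\gamma,t^{a-1+N}A_{a-1,0}\rangle$. By Taylor's formula, $t^{a-1+N}=\sum_k\beta_{a,k}N^k\,\Gamma(a+N)$. The $\beta_{a,k}$ are linearly independent, so the claim follows from Prop. 3.2.

(2): Compare the determinants of $(\operatorname{res}(m_i,m_j))$ and $(C(m_i,m_j))$. For every permutation $\pi$, the numbers $a_i+a_{\pi(i)}$ have mean value $n$ by (3-4). By Lemma 3.3, $\pi$ contributes to either determinant only if they are all equal to $n$, and then the two contributions agree. So the determinants are equal, and the first is not zero.

By (1), $C(m_i,m_j)$ is the value of $\gamma_{m_j}$ on a vector of $E$ which depends only on $i$. Hence the $\gamma_{m_j}$ are linearly independent.

(3): This follows from (1) and (2), because $\Gamma(a+N)$ is invertible and $a_i<n$.

## 4 Application to the leading term

In this section $\varphi=h\,dx/x\ne0$ and $(a,l)=(v(\varphi),l(\varphi))$.

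### 4.1 Equality in Vasil'ev's estimate

**Theorem 4.1:** We have $(\alpha,k)(\varphi)=(a-1,l)$ if and only if

$$\sum_{\substack{\dim\delta=n-1-l\\ m\in\sigma_\delta}}w(\delta)\,(h_{a\delta},x^m)_\delta\ne0\qquad\text{for some }m\in\mathbb N_+^n.\tag{4-1}$$

Proof: By Lemma 3.1 (1), $h^{\delta,b}=0$ for $b<a$, and $h^{\delta,a}=h_{a\delta}$. The latter vanishes for $\dim\delta<n-1-l$. With Th. 3.4 this gives (0-2) again. For $\dim\delta=n-1-l$ we have $h_{a\delta}\in I_\delta$. So the sum (4-1) is $(-1)^lC_{a,l}(\varphi,m)$.

To compare this with (0-3), let $(\Omega^j_{\sigma^\circ})_b\subseteq(\Omega^j_\sigma)_b$ consist of the forms with support in the relative interior of $\sigma=\sigma_\delta$.

**Lemma 4.2:** Let $\delta$ be an inner face, and suppose that $h\in I_\delta$ is homogeneous of degree $a$.

(1) $(h,R_\delta)_\delta\ne0$ if and only if $\varphi\notin df_\delta\wedge d(\Omega^{n-2}_{\sigma^\circ})_{a-1}$.

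(2) Assume $a\notin\mathbb Z$ or $\dim\delta\ge1$. Then $(h,I_\delta)_\delta\ne0$ if and only if (0-3) holds.

Proof: We use Lemma 1.4 with $J=I_\delta$ in case (1) and $J=R_\delta$ in case (2). The forms $\sum D_ih_i\,dx/x$ with $h_i\in J$ are exactly the forms $df_\delta\wedge\eta-d\eta$, where $\eta$ has coefficients in $J$. If $\varphi=df_\delta\wedge d\xi$, we take $\eta=d\xi$, and the pairing vanishes.

Conversely, let the pairing vanish. Then $\varphi=df_\delta\wedge\eta-d\eta$, where $\eta$ has components of degrees $a-1,a-2,\dots$. Suppose first that degree zero does not occur. The lowest component $\eta_b$ is closed. Contraction with the Euler field gives $\eta_b=d\xi$, where $\xi$ has degree $b$ and coefficients in $J$. If $b<a-1$, we replace $\eta$ by $\eta-d\xi+df_\delta\wedge\xi$, which leaves $\varphi$ unchanged and raises $b$. In the end $\varphi=df_\delta\wedge d\xi$ with $\xi$ of degree $a-1$.

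Degree zero can occur only in case (2) with $a\in\mathbb Z$, and then $\dim\delta\ge1$. Write $h=D_u1+\sum D_ih_i$, where the $h_i$ have no constant term. For a vertex $p$ of $\delta$ define a linear form $\lambda_p$ on $R_\delta$ by

$$\lambda_p(x^{jp})=(j-1)!\,c_p^{-j}\quad(j\in\mathbb N_+),$$

and by zero on all other monomials. It vanishes on $I_\delta$ and on all $D_ix^q$ with $q\ne0$, while $\lambda_p(D_u1)=u(p)$. So $u$ vanishes at all vertices of $\delta$. Hence $u=0$, and we are in the previous case.

**Corollary 4.3:** Let $\delta$ be a face of dimension $n-1-l$ with $\varphi_{a\delta}:=h_{a\delta}\,dx/x\ne0$. Assume $a\notin\mathbb Z$ or $\dim\delta\ge1$.

(1) If $\varphi_{a\delta}$ satisfies (0-3), then (0-2) is an equality, whatever the other terms of $\varphi$ are.

Suppose in addition that $\delta$ is the only such face.

(2) If all proper faces of $\delta$ lie in coordinate hyperplanes, the condition in (1) is also necessary.

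(3) If $\delta$ meets no coordinate hyperplane and $a\notin\mathbb Z$, then (0-2) is an equality if and only if $\varphi_{a\delta}\notin df_\delta\wedge d(\Omega^{n-2}_{\sigma^\circ})_{a-1}$.

Proof: For $x^m\in I_\delta$, only $\delta$ occurs in (4-1). So (1) follows from Lemma 4.2 (2). In case (2) these are all the $m\in\mathbb N_+^n\cap\sigma_\delta$. In case (3) all non-zero lattice points of $\sigma_\delta$ lie in $\mathbb N_+^n$, and $(h_{a\delta},1)_\delta=0$ by Lemma 1.1 (2). So Lemma 4.2 (1) applies.

Part (1) with $\varphi=\varphi_{a\delta}$ is [He 2, Th. 3.9].

### 4.2 Vertices

**Corollary 4.4:** Let $l=n-1$. Then $(\alpha,k)(\varphi)=(a-1,n-1)$ if $a\notin\mathbb Z$, and $(\alpha,k)(\varphi)=(a-1,n-2)$ if $a\in\mathbb Z$.

Proof: Let $p$ be an inner vertex with $h_{ap}\ne0$. By Lemma 1.5, $(h_{ap},x^{bp})_p$ is a non-zero multiple of $\Gamma(a)/\Gamma(1-b)$ if $a+b\in\mathbb Z$, and is zero otherwise. For $a\notin\mathbb Z$ we take $m=(\lceil a\rceil-a)p$ in Th. 4.1.

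Let $a\in\mathbb Z$. Then all sums (4-1) vanish, so $A_{a-1,n-1}=0$. On the other hand $Q_\delta=K_\delta(h_{a\delta},1)$ is a compatible family, and $Q_p(0)\ne0$ for some inner vertex $p$.

Let $\chi$ be linear on the cones over the edges and zero at all vertices which are not inner. Then $\chi$ vanishes at the lattice points of the edges outside $\mathbb N_+^n$. For an edge $\delta$ we have $\sum_{m\in\delta}\chi(m)c_mx^m=D'_{\chi_\delta}1$. Summing over the points $m\in\mathbb N_+^n$ on the edges, Lemmas 1.1 (1) and 2.2 give

$$\sum_m\chi(m)\,c_m\,C_{a,n-2}(\varphi,m)=(-1)^n\sum_{p\text{ inner}}\partial_p\chi\cdot Q_p(0).\tag{4-2}$$

Let $|q|$ be the sum of the coordinates of $q$. Adding a linear form on $\mathbb C^n$ to $\chi$ does not change $\partial_p\chi$. Hence

$$\partial_p\chi=\sum_{\delta=[p,q]}\frac{w(\delta)\,|q|}{u_{\delta p}(q)}\Big(\frac{\chi(q)}{|q|}-\frac{\chi(p)}{|p|}\Big).$$

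The coefficients are positive, and the graph of the edges is connected and has vertices which are not inner. By the maximum principle, the map $\chi\mapsto(\partial_p\chi)_{p\text{ inner}}$ is injective, hence bijective. So we can choose $\chi$ such that (4-2) is not zero. By Th. 3.4, $A_{a-1,n-2}\ne0$.

### 4.3 An example

Let $f=x^5+x^2y^2+y^5$. The facets are $F_1=[(5,0),p]$ and $F_2=[p,(0,5)]$ with $p=(2,2)$. We have

$$\nu_{F_1}=(\tfrac15,\tfrac3{10}),\qquad\nu_{F_2}=(\tfrac3{10},\tfrac15),\qquad w(p)=\tfrac1{10}.$$

Lemma 1.5 applies, with $\iota=10$ for the facets and $\iota=2$ for $p$.

(1) Let $\varphi=(\lambda x^5+\lambda'y^5)\,dx\wedge dy\neq0$, so that $(v,l)=(3/2,0)$. The sum (4-1) is zero unless $m=bp$ with $b\in\frac12+\mathbb N$. In that case it equals

$$\frac{\lambda+\lambda'}{10}\cdot\frac{\Gamma(1/2)}{\Gamma(1-b)}.$$

So (0-2) is an equality exactly for $\lambda+\lambda'\ne0$, although (0-3) fails on both facets by Lemma 4.2. Thus (0-3) is not necessary even for a monomial, and the contributions of different faces can cancel.

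(2) Let $\varphi=x^6y\,dx\wedge dy$, so that $h=x^7y^2$ and $(v,l)=(2,0)$. All sums (4-1) vanish. The next index $b$ with some $h^{\delta,b}\ne0$ is $b=5/2$, and $h^{p,5/2}=-x^7y^7$. Therefore

$$C_{5/2,1}(\varphi,(1,1))=\frac1{10}\cdot\frac12\cdot\frac{\Gamma(7/2)}{\Gamma(1/2)}=\frac3{32},\qquad(\alpha,k)(\varphi)=(\tfrac32,1).$$

The leading term carries a logarithm although $l(\varphi)=0$. As a check, $\varphi\equiv-\frac52x^4y^4\,dx\wedge dy$ modulo $df\wedge d(x^5)$, and Cor. 4.4 gives the same pair for this form.
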